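# When are the zero dynamics of a port-Hamiltonian system port-Hamiltonian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional port-Hamiltonian boundary control systems with equally many inputs and outputs, allowing incommensurate wave speeds, variable coefficients and interior coupling. We prove that the zero dynamics are well-posed and again port-Hamiltonian if and only if $e^{ds}\det G(s)$ has a finite nonzero limit as $s\to+\infty$ for some $d\ge0$, where $G$ is the transfer function. The total travel time then drops by $d$, and the invariant zeros determine stability. The condition holds for every invertible network of uncoupled waves, but arbitrarily weak coupling can destroy it.

## 1. Introduction

On $X=L^2(0,1;\mathbb C^n)$ consider

$$\partial_tx=P_1\partial_\zeta(\mathcal Hx)+P_0\mathcal Hx,\qquad W_B\gamma=\begin{pmatrix}0\\u\end{pmatrix},\qquad y=W_C\gamma, \tag{1}$$

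where $\gamma(t)=((\mathcal Hx)(1,t),(\mathcal Hx)(0,t))$, $u(t)\in\mathbb C^p$ and $y(t)\in\mathbb C^m$. We assume throughout:

* $P_1$ is Hermitian and invertible, $\mathcal H\in H^1$ is positive definite on $[0,1]$, and $P_0\in L^2$.
* The differential equation is a direct sum of blocks, called edges. On each edge the eigenvalues of $P_1\mathcal H(\zeta)$ have constant multiplicities.
* The system is well-posed. Its transfer function is denoted by $G$.

The boundary conditions may connect the edges arbitrarily, so piecewise smooth coefficients are included. The eigenvalues $\lambda_j(\zeta)$ of $-P_1\mathcal H(\zeta)$ are the wave speeds. The travel times are $\tau_j=\int_0^1|\lambda_j|^{-1}$, and $\tau=\sum\tau_j$ is the *total travel time*.

Let $V^*$ be the space of initial states for which some $u\in L^2_{\rm loc}$ gives $y=0$. The zero dynamics are *well-posed* if $V^*$ is closed, the nulling input is unique, and the nulled trajectories form a $C_0$-semigroup on $V^*$. They are *port-Hamiltonian* if this semigroup is similar to that of a system (1) without inputs. The zero state space is allowed.

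### Previous results

In infinite dimensions $V^*$ need not be closed, even for bounded control and observation [3, 4]. For collocated parabolic boundary control, the zero dynamics were determined in [5, 6].

For (1), the best results I know are those of Jacob, Morris and Zwart [1]. They proved that the zero dynamics are well-posed and port-Hamiltonian in two cases:

* the feedthrough $G(+\infty)$ is invertible;
* the waves are uncoupled in the interior and their travel times are commensurate.

In the first case $V^*=X$. The second reduces to a finite-dimensional discrete-time system. That reduction is unavailable for incommensurate travel times or for the interior coupling produced by a variable $\mathcal H$.

### New results

Say that $g$ *rolls off* if $g(\omega+i\xi)\to0$ as $|\xi|\to\infty$, for all large $\omega$.

**Theorem A.** *Let $m=p$ and $g=\det G$. The following are equivalent.*

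*(a) The zero dynamics are well-posed and port-Hamiltonian.*

*(b) For some $d\ge0$, $e^{ds}g(s)$ has a finite nonzero limit as $s\to+\infty$ along the real axis.*

*(c) $g$ does not roll off, and it has no zeros in some right half-plane.*

*(d) $g$ does not roll off, and $V^*$ is closed.*

*In this case the zero dynamics have a model (1) with $P_0=0$, constant wave speeds and total travel time $\tau-d$. Their growth bound is the supremum of the real parts of the invariant zeros.*

Thus $d$ plays the role of the relative degree in the finite-dimensional rule "order of the zero dynamics = order − relative degree". Invertible feedthrough is the case $d=0$.

Call (1) *uncoupled* if $M=0$ in the normal form (2) below. This holds, for example, if $P_0=0$ and $\mathcal H$ is constant on each edge.

**Theorem B.** *For an uncoupled system with arbitrary travel times and arbitrary $m,p$, the space $V^*$ is closed. If $G$ has generic rank $m$, one can set $p-m$ of the inputs to zero without changing $V^*$, so that the resulting square system satisfies (b). Its zero dynamics are similar to a well-posed uncoupled system. In travel-time coordinates, the similarity uses only finitely many cuts, translations and constant linear combinations.*

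The rank assumption cannot be dropped (Section 8).

Theorem A decides well-posedness from $G$ whenever $g$ does not roll off. The next result shows that no criterion in terms of $G$ can do so in the remaining case.

**Theorem C.** *Among single-input single-output systems with $n=2$, $P_0=0$, real-analytic $\mathcal H$ and constant speeds $1$ and $1/3$, there are:*

1. *a system with $G\not\equiv0$ whose zeros have arbitrarily large real parts and whose $V^*$ is not closed;*
2. *two systems with the same nonzero transfer function, of which exactly one has well-posed zero dynamics.*

**Scope.** The invertible-feedthrough result of [1] also allows wave speeds to cross inside an edge. The implication (b)⇒(a) is not proved here for such crossings.

**Method.** The main implication is (b)⇒(a). A cancellation theorem for piecewise translations (Section 4) replaces the linear algebra of [1] and settles the uncoupled case (Section 5). A Fredholm index argument turns the coupled zero dynamics into a delay equation (Section 6). Finally, we realize every such delay equation as a port-Hamiltonian system (Section 7). This last step goes in the opposite direction to the known reduction of hyperbolic systems to delay equations [9].

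## 2. Preliminaries

### 2.1 Normal form and solutions

On each edge, the eigenvalues and eigenprojections of $P_1\mathcal H$ are of class $H^1$. Kato's transformation function [12, II.4.2] therefore gives an $H^1$ change of variables to

$$z_t+\Lambda z_\zeta=Mz,\qquad \Lambda=\operatorname{diag}(\lambda_j),\quad M\in L^2. \tag{2}$$

Let $M_{=}$ be the part of $M$ that connects components with identical speeds. The substitution $z=Q\tilde z$, where $\Lambda Q'=M_=Q$ and $Q(0)=I$, removes it. So we may assume that **$M_{ij}=0$ unless $\lambda_i-\lambda_j$ has no zero on $[0,1]$.**

Let $a_j$ and $b_j$ be the values of $z_j$ at its inflow and outflow ends. The input conditions read $K^\circ a+L^\circ b=(0,u)$, and $y$ is a linear function of $(a,b)$.

Let $\phi_j(\zeta)$ be the travel time from the inflow end to $\zeta$, so that $\phi_j'=1/\lambda_j$. The $j$-characteristics are the curves $t=t_0+\phi_j(\zeta)$.

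Well-posedness is equivalent to invertibility of $K^\circ$; for $C^1$ coefficients this is due to [2]. To see necessity, suppose $K^\circ c=0$ with $c\ne0$. Cut off $c_je^{-s\phi_j}$ near the outflow end. This gives a function $v_s$ in the domain of the generator $A^\circ$ with $\|v_s\|\asymp s^{-1/2}$ and $\|(s-A^\circ)v_s\|=O(1)$ as $s\to+\infty$, contradicting the Hille–Yosida estimate. Sufficiency is part of the next lemma. Write $L^2_\omega=e^{\omega t}L^2(0,\infty)$.

**Lemma 1.** *Let $K^\circ$ be invertible and $\omega$ large. For $z_0\in X$ and $u\in L^2_\omega$ there is a unique solution, continuous in $t$ with values in $X$. The following are bounded linear functions of $(z_0,u)$, and depend analytically on $M\in L^2$ in operator norm:*

1. *$z\in C([0,1];L^2_\omega)$, and hence $Mz\in L^2_\omega(X)$;*
2. *the trace $z_j(\zeta,\psi(\zeta))\in L^2(d\zeta)$ on a $C^1$ arc with $0\le\psi\le t_1$ and $|\psi'-\phi_j'|\ge c>0$. The bound depends on the arc only through $t_1$ and $c$.*

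*In particular, for every segment $\Gamma$ of an $i$-characteristic in $0\le t\le t_1$,*

$$\int_\Gamma |(Mz)_i|\le C(t_1)\big(\|z_0\|+\|u\|_{L^2_\omega}\big). \tag{3}$$

*Proof.* Put $f=Mz$ for $t>0$ and $f=0$ for $t<0$. Extend $a_j$ to negative times by $a_j(-\phi_j(\zeta))=z_{0,j}(\zeta)$. Then (2) means

$$z_j(\zeta,t)=a_j(t-\phi_j(\zeta))+\int_{\phi_j(\eta)<\phi_j(\zeta)}f_j\big(\eta,t-\phi_j(\zeta)+\phi_j(\eta)\big)\frac{d\eta}{|\lambda_j(\eta)|}. \tag{4}$$

Together with $a=(K^\circ)^{-1}((0,u)-L^\circ b)$, where $b$ is given by (4), this is a linear fixed point problem for $(a,z)$.

The integral operator has norm $O(\|M\|_2\,\omega^{-1/2})$ on $C([0,1];L^2_\omega)$. The delay from $a_j$ to $b_j$ has norm $e^{-\omega\tau_j}$. The only remaining block, from $a$ to $z$, is uniformly bounded and off the diagonal. So the Neumann series converges for large $\omega$, locally uniformly in $M$. This proves 1.

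For 2, put $t=\psi(\zeta)$ in (4), apply Minkowski's inequality, and substitute $\zeta\mapsto\psi(\zeta)-\phi_j(\zeta)$. Taking $\psi$ constant and using continuity of translations gives continuity in $X$.

Finally, if $M_{ij}\ne0$, the $i$-characteristics are admissible arcs for $z_j$. So (3) follows from Cauchy–Schwarz. ∎

### 2.2 The characteristic determinant

For arbitrary $n\times n$ matrices $K,L$, let

$$Az=-\Lambda z'+Mz,\qquad D(A)=\{z\in H^1:Ka(z)+Lb(z)=0\}.$$

Let $\Xi(\zeta,s)$ solve $\Lambda\Xi'=(M-s)\Xi$ with $\Xi(0,s)=I$. Put

$$\chi(s)=\exp\Big(-s\sum_{\lambda_j<0}\tau_j\Big)\det\big(Ka(\Xi)+Lb(\Xi)\big).$$

The eigenvalues of $A$ are the zeros of $\chi$. If $\chi\not\equiv0$, algebraic multiplicities equal orders of vanishing. Indeed, solving the initial value problem makes the boundary value problem analytically equivalent to the direct sum of an identity operator and the matrix above, so [10] applies. This argument works for any $n$ boundary functionals that are bounded on $H^1$.

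For $M=0$, the determinant is $\chi_0(s)=\det(K+L\operatorname{diag}(e^{-s\tau_j}))$. Representations of the following type are known; see Lunyov and Malamud [7]. A hat denotes the Laplace transform.

**Lemma 2.** *We have $\chi=\chi_0+\hat k$ with $k\in L^1(\mathbb R)$ compactly supported. Moreover, $\Xi$ and $\Xi^{-1}$ are bounded on vertical strips, uniformly in $\zeta$.*

*Proof.* Expand $\Xi(\zeta,s)$ in powers of $M$. An entry of the term of order $N\ge1$ is a sum of integrals

$$\int_{0<\zeta_1<\dots<\zeta_N<\zeta}e^{-s\theta}\prod_{l=1}^N(\Lambda^{-1}M)_{i_li_{l-1}}(\zeta_l)\,d\zeta_1\cdots d\zeta_N,\qquad \theta=\sum_{l=0}^N\int_{\zeta_l}^{\zeta_{l+1}}\frac1{\lambda_{i_l}},$$

where $\zeta_0=0$ and $\zeta_{N+1}=\zeta$. It is therefore the Laplace transform of a measure of total variation at most $C^N/N!$, supported in a fixed compact set.

For a nonzero summand, $\partial\theta/\partial\zeta_1=1/\lambda_{i_0}-1/\lambda_{i_1}$ never vanishes. Hence the measure is absolutely continuous. Summing and taking determinants proves the formula for $\chi$. The series also bounds $\Xi$, and Liouville's formula then bounds $\Xi^{-1}$. ∎

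**Lemma 3.** *The following are equivalent:*

1. *for some real $d$, $e^{ds}\chi(s)\to c\ne0$ as $s\to+\infty$;*
2. *$\chi_0\not\equiv0$, and $\chi$ has no zeros in some right half-plane.*

*In that case $ce^{-ds}$ is the leading term of $\chi_0$, and the convergence is uniform as $\operatorname{Re}s\to+\infty$.*

*Proof.* Write $\chi=\hat\mu$. The atoms of the measure $\mu$ are the terms of $\chi_0$.

Assume 1. The function $e^{ds}\chi$ has exponential type and is bounded on the imaginary and positive real axes. By Phragmén–Lindelöf it is bounded in the right half-plane, so $\operatorname{supp}\mu\subset[d,\infty)$. Dominated convergence gives $e^{ds}\chi(s)\to\mu(\{d\})$ uniformly. This proves 2 and the last sentence.

Assume 2. On a line $\operatorname{Re}s=\omega$ far to the right, $|\chi_0|$ is bounded below, $\hat k$ tends to zero, and $\chi$ has no zeros. So $|\chi|$ is bounded above and below on this line.

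For large $d_1$, the function $e^{d_1s}\chi$ is bounded and zero-free in $\operatorname{Re}s>\omega$, and is analytic across the boundary. Its inner factor is therefore a constant times $e^{-\beta s}$. Its outer factor is bounded above and below. Thus $|e^{ds}\chi|\asymp1$ in this half-plane, with $d=d_1+\beta$. As before, $e^{ds}\chi\to\mu(\{d\})$, and this limit is nonzero. ∎

In particular, the determinant $\chi^\circ$ of any well-posed system tends to $\det K^\circ\ne0$, uniformly as $\operatorname{Re}s\to+\infty$.

## 3. Theorem A, except for the construction of the model

Let $m=p$. From now on, $Ka+Lb=0$ denotes the homogeneous boundary conditions of (1) together with $y=0$. The eigenvalues of the corresponding operator $A$ are the *invariant zeros*.

The boundary matrix defining $\chi$, multiplied on the right by the inverse of the one defining $\chi^\circ$, is $\left(\begin{smallmatrix}I&0\\ *&G\end{smallmatrix}\right)$. Hence

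$$g=\chi/\chi^\circ.$$

By Lemma 2 and the Riemann–Lebesgue lemma, $g$ rolls off exactly when $\chi_0\equiv0$. So Lemma 3 gives **(b)⇔(c)**.

If $g\not\equiv0$, the input-output map is injective on locally square integrable inputs whose support is bounded on the left. To see this, multiply by the adjugate of $G$ and apply Titchmarsh's convolution theorem. In particular, nulling inputs are unique.

**Lemma 4.** *Suppose $V^*$ is closed and nulling inputs are unique. Then the zero dynamics are well-posed, and the nulling input of $x$ satisfies $\|u\|_{L^2_\omega}\le C\|x\|$ for large $\omega$. The generator $A_V$ is a restriction of $A$ and has the same root spaces.*

*Proof.* By the closed graph theorem, $x\mapsto u$ is continuous from $V^*$ to $L^2_{\rm loc}$. So the trajectories form a $C_0$-semigroup. Its exponential bound gives the estimate on $u$.

Laplace transformation gives $\hat z(s)\in D(A)$ and $(s-A)\hat z(s)=x$. Hence $A_V\subset A$. Conversely, a root vector of $A$ starts an exponential-polynomial nulled trajectory, so it is a root vector of $A_V$. ∎

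The eigenvalues of a generator lie in a left half-plane, so this proves **(d)⇒(c)**.

**(a)⇒(b).** Let $\tilde\chi$ be the determinant of the port-Hamiltonian model. By Lemma 4, it has the same zeros as $\chi$, with multiplicity. Hadamard's theorem gives $\chi=e^{\alpha s+\beta}\tilde\chi$. Since $\tilde\chi$ tends uniformly to a nonzero constant, $\chi/\tilde\chi$ is bounded on some vertical line. Thus $\alpha$ is real, and (b) follows from Lemma 3.

**(b)⇒(d).** By Lemma 3, $e^{-ds}G(s)^{-1}$ is bounded in a right half-plane. For $x\in X$, let $z^x$ and $y^x$ be the state and output for zero input, extended by zero to $t<0$. The input with Laplace transform $-G^{-1}\widehat{y^x}$ is supported in $[-d,\infty)$ and has weighted $L^2$ norm at most $C\|x\|$.

Add to $z^x$ the solution driven by this input from rest at time $-d$. The sum $\tilde z$ has zero output on $\mathbb R$, jumps by $x$ at $t=0$, and satisfies

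$$\hat{\tilde z}(s)=(s-A)^{-1}x.$$

Define

$$Ex=\tilde z(0+). \tag{5}$$

Then $E$ is bounded and $EX\subset V^*$. If $x\in V^*$, injectivity shows that the constructed input is its nulling input extended by zero, so $Ex=x$. Thus $E$ is a bounded projection onto $V^*$, and $V^*$ is closed.

**The growth bound.** Assume (b), and suppose $\chi$ has no zeros in $\operatorname{Re}s>\alpha$. Then $|\chi|$ is bounded below on each closed vertical strip in this half-plane. Otherwise, a sequence of vertical translates of $\chi$ would converge locally uniformly to a function with a zero there. By Hurwitz's theorem the limit would vanish identically, contradicting the uniform convergence in Lemma 3.

Variation of constants and Lemma 2 now bound $(s-A)^{-1}$ on these strips. By analytic continuation, its restriction to $V^*$ is the resolvent of $A_V$. The Gearhart–Prüss theorem [11] shows that the growth bound is at most $\alpha$. The reverse inequality follows from Lemma 4.

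## 4. A cancellation theorem

Call a subset of $\mathbb R$ *elementary* if it is a finite union of bounded intervals $[a,b)$. For elementary $I,J$, a *cut-and-shift operator* $\Psi:L^2(I)\to L^2(J)$ has the form

$$(\Psi w)(r)=\sum_{\alpha\in\mathsf S}c_\alpha(r)\,w(r+\alpha).$$

Here $\mathsf S\subset\mathbb R$ is finite, and each $c_\alpha$ is a right-continuous step function that vanishes unless $r\in J$ and $r+\alpha\in I$.

These operators are closed under sums and products. Direct sums are formed by placing sets side by side. The operator determines the $J\times I$ matrix $\Psi(r,r+\alpha)=c_\alpha(r)$, and composition is matrix multiplication.

In this section, an *isomorphism* is a cut-and-shift operator with a cut-and-shift inverse. We have $L^2(I)\cong L^2(J)$ exactly when $|I|=|J|$. Sufficiency follows by cutting and rearranging. Necessity follows because $\operatorname{tr}\Psi=\int c_0$ satisfies $\operatorname{tr}\Psi\Phi=\operatorname{tr}\Phi\Psi$.

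**Theorem 5.** *Suppose the cut-and-shift operator $\Psi:L^2(I)\to L^2(J)$ has a cut-and-shift right inverse $\Phi$. Then there are an elementary set $I_Y$ of length $|I|-|J|$ and cut-and-shift operators $\iota:L^2(I_Y)\to L^2(I)$ and $\Pi_0:L^2(I)\to L^2(I_Y)$ such that*

$$\Pi_0\iota=1,\qquad \operatorname{ran}\iota=\ker\Psi.$$

The proof uses the Rokhlin-tower idea of deleting a small set to make orbits finite. Compare Phillips's cancellation theorem for $C^*$-crossed products [8]. Here we need finite sums rather than norm limits.

*Proof.* It suffices to turn $\Psi$ into a coordinate projection by composing it on both sides with isomorphisms.

*Step 1: split off a short interval of the kernel.* If $\Phi\Psi=1$, we are done. Otherwise let $P=1-\Phi\Psi\ne0$, with coefficients $p_\alpha$. Choose a short interval $I_0$ such that the translates $I_0-\alpha$ are disjoint, each $p_\alpha$ is constant on $I_0-\alpha$, and the constant for some $\alpha_1$ is nonzero. Put $I_1=I_0-\alpha_1$.

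Define $S$ to be the identity on $L^2(I\setminus I_1)$, and set $S(w(\cdot+\alpha_1))=Pw$ for $w\in L^2(I_0)$. This operator is block triangular with invertible diagonal, so it is an isomorphism. Since $\Psi P=0$,

$$\Psi S=(\Psi_1,0)\quad\text{on }L^2(I\setminus I_1)\oplus L^2(I_1).$$

The operator $\Psi_1$ still has a cut-and-shift right inverse.

*Step 2: make almost all of the matrix block diagonal.* Let $\mathsf S$ be the set of shifts of $\Psi_1$, and let $\mathsf D=\mathsf S-\mathsf S$. Choose a basis $\gamma_1,\dots,\gamma_k$ of the group generated by $\mathsf D$, and identify this group with $\mathbb Z^k$. Fix $0<\varepsilon<1/2$ with $2k\varepsilon(\operatorname{diam}J+2)<|I_1|$.

The invertible real $k\times k$ matrices $\Theta$ with $|\Theta\alpha|_\infty<\varepsilon$ for all $\alpha\in\mathsf D$ form a nonempty open set. The $\gamma_j$ are rationally independent. By Kronecker's theorem, there are therefore such a matrix $\Theta$ and real numbers $\nu_1,\dots,\nu_k\ge1$ with

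$$\nu_i\gamma_j\equiv\Theta_{ij}\pmod1.$$

Writing $\{\cdot\}$ for the fractional part, put

$$J'=\{r\in J:\ \varepsilon\le\{\nu_ir\}<1-\varepsilon\text{ for all }i\},\qquad J_2=J\setminus J'.$$

If $k=0$, this means $J'=J$. Both sets are elementary, and $|J_2|<|I_1|$.

Join two points of $J'$ when their difference $\alpha$ lies in $\mathsf D$. Along such an edge, the vector $(\{\nu_ir\})_i$ changes by exactly $\Theta\alpha$, because no coordinate can wrap around. So the connected component of $r$ lies in $r+\Gamma_0$, where

$$\Gamma_0=\{\gamma\in\mathbb Z^k:|\Theta\gamma|_\infty<1\}$$

is a fixed finite set.

*Step 3: invert the finite blocks.* Rows of $\Psi_1$ in different components of $J'$ have disjoint supports. Thus $1_{J'}\Psi_1$ consists of finite blocks and zero columns. Each block has independent rows, since $\Psi_1$ has a right inverse.

In each block, select a basis of columns greedily from left to right. Let $I'$ be the set of all selected columns. Whether $r\in I'$, and the corresponding row of the inverse block, depend only on the values of finitely many right-continuous step functions at finitely many fixed translates of $r$. Hence $I'$ is elementary, and $1_{J'}\Psi_11_{I'}$ is an isomorphism.

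*Step 4: absorb the remainder.* Block Gaussian elimination turns $\Psi_1$ into $1\oplus\Psi_2$. The Schur complement $\Psi_2$ maps onto $L^2(J_2)$ and has a cut-and-shift right inverse.

Since $|J_2|<|I_1|$, the zero block from Step 1 contains a copy of $L^2(J_2)$. Two block column operations, the first using the right inverse, give

$$(\Psi_2,0)\longrightarrow(\Psi_2,1)\longrightarrow(0,1).$$

The result is a coordinate projection. ∎

## 5. Uncoupled networks: proof of Theorem B

In this section $M=0$, and we write $A_0,V_0$ for $A,V^*$. Use the coordinate $r=-\phi_j(\zeta)$ on component $j$. Then $X=\bigoplus_jL^2(-\tau_j,0)$, and we call these intervals *strings*. The nulled system is

$$w_t=w_r,\qquad Kw(0)+L\,(w_j(-\tau_j))_j=0,$$

where $K,L$ may for now be rectangular.

Let $L_+$ be the locally square integrable functions supported in $[0,\infty)$. Extend states $x$ by zero to $\mathbb R$, and put

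$$R=K\delta_0+L\operatorname{diag}(\delta_{\tau_j}),\qquad \Omega x=L\,(x_j(\cdot-\tau_j))_j,\qquad (\rho_ta)_j=a_j(t+\cdot)|_{(-\tau_j,0)}.$$

The nulled trajectories starting at $x$ are exactly $\rho_t(x+a)$, where

$$a\in L_+,\qquad R*a=-\Omega x. \tag{6}$$

**Closedness.** Let $\mathcal O$ be the convolution ring of measures on $[0,\infty)$ with locally finite support. By a Neumann series, every nonzero element is $\delta_h$ times a unit. We call $h$ its delay.

Gaussian elimination, always pivoting on an entry of least delay, gives $R=S_1*\Delta*S_2$. Here $S_1,S_2$ are invertible over $\mathcal O$, and $\Delta$ is rectangular diagonal with entries $\delta_{h_k}$ or $0$. Put $h_k=\infty$ for a zero row. By (6),

$$V_0=\ker\Psi,\qquad (\Psi x)_k=(S_1^{-1}*\Omega x)_k|_{(0,h_k)}. \tag{7}$$

In particular, $V_0$ is closed.

**Reduction to a square system.** The impulse response of (1) is a matrix over $\mathcal O$. If it has rank $m$, choose a nonzero $m\times m$ minor of least delay. By Cramer's rule, every column is an $\mathcal O$-linear combination of the chosen columns. Setting the other inputs to zero therefore changes neither the set of forced outputs nor $V_0$. The resulting square system has $\chi=\chi_0\not\equiv0$, so it satisfies (b).

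For the rest of the section, $K,L$ are square and $\chi_0\not\equiv0$ has leading term $ce^{-ds}$. Then $\sum h_k=d$. The inverse $R^{-1}$ has locally finite support in $[-d,\infty)$. It is exponentially bounded, by the adjugate formula and a Neumann series.

**The state space.** The operator $\Psi:X\to\bigoplus L^2(0,h_k)$ in (7) is cut-and-shift. So is

$$\Phi v=\rho_0(R^{-1}*S_1*v).$$

For $a=R^{-1}*S_1*v$, we have on $t>0$

$$S_1*v=R*(1_{t>0}\,a)+\Omega\rho_0a.$$

Apply $S_1^{-1}$ and restrict component $k$ to $(0,h_k)$. This gives $v=\Psi\Phi v$.

Theorem 5 now supplies a space $Y=L^2(I_Y)$ of length $\tau-d$ and a bijection $\iota:Y\to V_0$ with left inverse $\Pi_0$.

**The Green function.** For $t\in\mathbb R$, define

$$\mathcal G(t)x=1_{\{t\ge0\}}\,\rho_tx-\rho_t(R^{-1}*\Omega x),\qquad E_0=\mathcal G(0). \tag{8}$$

This function vanishes for $t<-d$, solves the nulled system for $t\ne0$, and jumps by $x$ at $0$. Its Laplace transform is therefore $(s-A_0)^{-1}x$. By uniqueness of Laplace transforms and right continuity, every $\mathcal G(t)$ commutes with the resolvent of $A_0$.

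The operator $E_0$ is cut-and-shift and has range in $V_0$. By (6), it is the identity on $V_0$. So it is a projection onto $V_0$ that commutes with $A_0$. The zero dynamics are $\mathcal G(t)|_{V_0}$, $t\ge0$.

**The dynamics on $Y$.** Let $B$ be the generator of $\Pi_0\mathcal G(t)\iota$. Then

$$\Pi_0E_0D(A_0)\subset D(B),\qquad B\,\Pi_0E_0=\Pi_0E_0A_0\ \text{ on }D(A_0). \tag{9}$$

Place the strings of $X$ on the line with gaps between them. Cut $I_Y$ wherever a matrix coefficient of $\Pi_0$ or $\iota$, viewed as a function of its $Y$-variable, jumps. This writes $Y=\bigoplus_{j=1}^NL^2(-\sigma_j,0)$.

With Sobolev spaces taken string by string, $\Pi_0$ maps $H^1$ into $H^1$ and $\iota$ maps $H_0^1$ into $H^1_0$. Both commute with $\partial_r$ on these spaces. Hence

$$\partial_r|_{H_0^1}\subset B\subset\partial_r|_{H^1}.$$

So $D(B)$ is defined by linear conditions on the endpoint values. There are exactly $N$ independent conditions, because $s-B$ is bijective for large $s$, while $s-\partial_r:H^1\to Y$ is onto with $N$-dimensional kernel. Since $B$ is a generator, the matrix multiplying the inflow values is invertible (Section 2.1). Thus $B$ is a well-posed uncoupled network of total travel time $\tau-d$. ∎

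## 6. Coupled zero dynamics as a delay equation

Let $Y=\bigoplus_{j=1}^NL^2(-\sigma_j,0)$, let $D$ be an $N\times N$ matrix, and let $F:Y\to\mathbb C^N$ be bounded. Define the closed operator

$$B_{D,F}w=w',\qquad w\in H^1,\quad w(0)=D\,(w_j(-\sigma_j))_j+Fw.$$

We call $\sum\sigma_j$ its total length. The operator $B$ of Section 5 has this form with $F=0$.

The characteristic determinant is

$$\chi_F(s)=\det\big(I-D\operatorname{diag}(e^{-s\sigma_j})-F(e^{sr}I)\big).$$

It has exponential type and tends to $1$ as $s\to+\infty$.

In the next two lemmas, $T$ is a $C_0$-semigroup with generator $\mathcal A$ on a Hilbert space $V$.

**Lemma 6.** *Let $\mathcal C:D(\mathcal A)\to\mathbb C^N$ be continuous in the graph norm, and put $b(t)=\mathcal CT(t)v$. Suppose that*

$$(Uv)_j(r)=b_j(r+\sigma_j),\qquad \tilde Fv=(b_j(\sigma_j))_j-Db(0)$$

*extend, respectively, to a bounded invertible map $U:V\to Y$ and a bounded map $\tilde F:V\to\mathbb C^N$. Then $U\mathcal AU^{-1}=B_{D,F}$, where $F=\tilde FU^{-1}$.*

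*Proof.* For $v\in D(\mathcal A^2)$, the function $Uv$ is $C^1$, satisfies the boundary condition of $B_{D,F}$, and has derivative $U\mathcal Av$. Since $D(\mathcal A^2)$ is a core, $U\mathcal AU^{-1}\subset B_{D,F}$. For large $s$, the operator $s-\mathcal A$ is onto and $s-B_{D,F}$ is injective. So equality holds. ∎

**Lemma 7.** *Let $\Pi:V\to Y$ be Fredholm of index zero, with $\Pi D(\mathcal A)\subset D(B_{D,0})$. For $v\in D(\mathcal A)$, put $w(t)=\Pi T(t)v$ and $f=w_t-w_r$. Suppose that*

$$\int_0^1\|f(t)\|^2dt\le C\|v\|^2,\qquad |w_j(r-t,t)-w_j(r,0)|\le C\|v\| \tag{10}$$

*whenever $-\sigma_j\le r-t\le r\le0$. Then $\mathcal A$ is similar to some $B_{D',F}$ of the same total length.*

*Proof.* A finite-rank perturbation makes $\Pi$ invertible. By density, we can choose it of the form $\sum\langle\cdot,\xi_k\rangle\eta_k$, with $\xi_k\in D(\mathcal A^*)$ and $\eta_k\in D(B_{D,0})$. Such a perturbation preserves (10). So assume $\Pi$ is invertible.

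Cut the strings into pieces of length at most $h\le1$, imposing continuity at the cuts. This rewrites $B_{D,0}$ as $B_{D',0}$ and preserves (10) with the same constant. We still call the lengths $\sigma_j$.

Take $\mathcal Cv=((\Pi v)_j(-\sigma_j))_j$. This is graph-continuous by the closed graph theorem. Integration along characteristics gives

$$(Uv)_j(r)=(\Pi v)_j(r)+\int_0^{r+\sigma_j}f_j(r-t,t)\,dt.$$

Thus $\|Uv-\Pi v\|\le\int_0^h\|f(t)\|dt\le\sqrt{Ch}\,\|v\|$, and $U$ is invertible for small $h$.

Also $\tilde F_jv=w_j(-\sigma_j,\sigma_j)-w_j(0,0)$ is bounded by (10). Lemma 6 applies. ∎

**Proposition 8.** *Under (b), the generator $A_V$ is similar to some $B_{D,F}$ of total length $\tau-d$.*

*Proof.* By Lemma 3, $\chi_0$ has leading term $ce^{-ds}$. So Section 5 applies to the operator $A_0$ obtained by deleting $M$. Note that $D(A_0)=D(A)$. We work in travel-time coordinates and put

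$$\Pi=\Pi_0E_0|_{V^*}:V^*\to Y.$$

*Step 1: $\Pi$ is Fredholm.* The function $\tilde z$ from (5) satisfies $(s-A_0)\hat{\tilde z}=x+M\hat{\tilde z}$. Invert the Laplace transform and let $t\downarrow0$. This gives

$$(E-E_0)x=\int_{-d}^{d}\mathcal G(-t)M\tilde z(t)\,dt. \tag{11}$$

By (8), each component of the integrand at the point $r$ is a fixed finite linear combination of terms $(M\tilde z)_j(r-t-\alpha,t)$, with cutoffs. Its integral is thus a finite combination of integrals of $(M\tilde z)_j$ along segments of $j$-characteristics.

Apply (3) to the two solutions that make up $\tilde z$. It follows that $E-E_0$ is bounded from $X$ into $L^\infty$. Since the strings have finite length, it is Hilbert–Schmidt on $X$. Therefore $E_0:V^*\to V_0$ and $E:V_0\to V^*$ are inverse to each other modulo compact operators, and $\Pi$ is Fredholm.

*Step 2: the estimates (10) hold.* Let $v\in D(A_V)$, and let $z$ be its nulled trajectory. By (9), $w=\Pi z$ is continuous in $t$ with values in $D(B)$, and

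$$f=\Pi_0E_0Mz.$$

Lemmas 1 and 4 give the first estimate.

Since $\Pi_0E_0$ is cut-and-shift, the integral of $f$ along a characteristic is a finite combination of integrals of the type in (3). This gives the second estimate on almost every characteristic. Continuity of $w$ gives it on all of them.

*Step 3: the index is zero.* Let $\kappa=\operatorname{ind}\Pi$. We add an auxiliary system that cancels the index. Let $Y_1$ be a periodic string of length $1$, whose determinant is $1-e^{-s}$.

* If $\kappa\ge0$, let $V_1\subset Y_1$ be the closed span of all but $\kappa$ Fourier modes, and let $\Pi_1$ be the inclusion.
* If $\kappa<0$, let $V_1=Y_1\oplus\mathbb C^{-\kappa}$, with generator zero on the second summand, and let $\Pi_1$ be the projection onto $Y_1$.

In both cases $\Pi_1$ intertwines the semigroups and has index $-\kappa$. Lemma 7 applies to $\Pi\oplus\Pi_1$. So the generator on $V^*\oplus V_1$ is similar to some $B_{D,F}$.

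Comparing eigenvalues with multiplicity and applying Hadamard's theorem gives

$$\chi_F(s)=e^{\alpha s+\beta}\,\chi(s)\,(1-e^{-s})\,q(s),$$

where $q$ is rational and $q(s)\sim s^{-\kappa}$. As $s\to+\infty$, the left side tends to $1$. By (b), the modulus of the right side is asymptotic to a positive constant times $e^{(\operatorname{Re}\alpha-d)s}s^{-\kappa}$. Hence $\kappa=0$.

Lemma 7 now applies to $\Pi$ itself. ∎

## 7. Port-Hamiltonian realization

**Proposition 9.** *Every $B_{D,F}$ is similar to the generator of a well-posed system (1) with $P_0=0$, constant wave speeds and total travel time $\sum\sigma_j$.*

*Proof.* There is nothing to prove if $Y=0$. Fix $0<\delta<\min\sigma_j$ and put $\ell_j=\sigma_j-\delta$. For $\mu\in L^2(0,1;\mathbb C^{N\times N})$ and $\varepsilon\in\mathbb R$, consider

$$\begin{aligned}\operatorname{diag}(\ell_j)\,z^+_t+z^+_\zeta&=-\varepsilon\mu^*z^-,&\qquad z^+(0,t)&=z^-(0,t),\\ \delta z^-_t-z^-_\zeta&=\mu z^+,& z^-(1,t)&=Dz^+(1,t).\end{aligned} \tag{12}$$

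This system is well-posed by Lemma 1.

We use Lemma 6 with $b(t)=z^+(1,t)$. Follow the $i$th characteristic from $(1,0)$ to $(0,\delta)$, and then to $(1,\sigma_i)$. This gives

$$\tilde F_iz_0=\int_0^1(\mu z^+)_i(\zeta,\delta(1-\zeta))\,d\zeta-\varepsilon\int_0^1(\mu^*z^-)_i(\zeta,\delta+\ell_i\zeta)\,d\zeta. \tag{13}$$

By Lemma 1, $U$ and $\tilde F$ are bounded and depend real-analytically on $(\mu,\varepsilon)$.

*The case $\varepsilon=0$.* Here $z_j^+(\zeta,t)=a_j(t-\ell_j\zeta)$ and $(Uz_0)_j(r)=a_j(r+\delta)$. On $(-\ell_j,0)$, the function $a_j$ is the rescaled initial value of $z_j^+$. On $(0,\delta)$ it solves

$$a(t)=z^-(t/\delta,0)+\sum_j\int_0^{t/\delta}\mu_{\cdot j}(\eta)\,a_j(t-\sigma_j\eta)\,d\eta.$$

This is a Volterra equation of the second kind. For fixed $z^+(\cdot,0)$, it gives a bijection between $z^-(\cdot,0)$ and $a|_{(0,\delta)}$. So $U(\mu,0)$ is invertible for every $\mu$.

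Thus $F(\mu,\varepsilon)=\tilde FU^{-1}$ is defined near every point $(\mu,0)$. By (13),

$$F(\mu,0)w=\sum_j\int_0^1\mu_{\cdot j}(\zeta)\,w_j(-\sigma_j\zeta)\,d\zeta.$$

Hence $\mu\mapsto F(\mu,0)$ is a linear isomorphism onto the space of bounded maps $Y\to\mathbb C^N$.

*Small positive $\varepsilon$.* By the implicit function theorem, there are $\varepsilon>0$ and $\mu$ such that $U(\mu,\varepsilon)$ is invertible and $F(\mu,\varepsilon)$ is the prescribed $F$. By Lemma 6, the generator of (12) is similar to $B_{D,F}$.

In the variable $z=(z^+,\sqrt\varepsilon z^-)$, the equation becomes

$$\mathsf Tz_t+\mathsf Jz_\zeta=\mathsf Nz, \tag{14}$$

where

$$\mathsf T=\operatorname{diag}(\ell_1,\dots,\ell_N,\delta I),\qquad \mathsf J=\operatorname{diag}(I,-I),\qquad \mathsf N=\sqrt\varepsilon\begin{pmatrix}0&-\mu^*\\ \mu&0\end{pmatrix}=-\mathsf N^*.$$

Solve $\mathsf JQ'=\mathsf NQ$ with $Q(0)=I$. Then $Q\in H^1$, and $Q^*\mathsf JQ=\mathsf J$ because $\mathsf N$ is skew-adjoint. Put

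$$\mathcal H=(Q^*\mathsf TQ)^{-1},\qquad z=Q\mathcal Hx.$$

Then (14) becomes $x_t=-\mathsf J\,\partial_\zeta(\mathcal Hx)$, with linear boundary conditions on $\mathcal Hx$.

The matrix $\mathsf J\mathcal H=Q^*\mathsf J\mathsf T^{-1}(Q^*)^{-1}$ has constant eigenvalues. The total travel time is $\operatorname{tr}\mathsf T=\sum\sigma_j$. ∎

Propositions 8 and 9 prove (b)⇒(a), with a model of total travel time $\tau-d$. **This completes the proof of Theorem A.**

## 8. Sharpness

### Proof of Theorem C

For any $0<\kappa<\pi$, consider

$$3\partial_tz_1+\partial_\zeta z_1=\kappa z_2,\qquad \partial_tz_2+\partial_\zeta z_2=-\kappa z_1.$$

This has the form (14) with $\mathsf J=I$. The same substitution turns it into (1) with $P_0=0$ and real-analytic $\mathcal H$.

Let $\Sigma_{ij}$ have input $z_j(0,t)$, the other inflow equal to zero, and output $z_i(1,t)$. With $\beta=\sqrt{s^2-\kappa^2}$, the four transfer functions are

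$$(G_{ij})=e^{-2s}\left[\cosh\beta\;I+\frac{\sinh\beta}{\beta}\begin{pmatrix}-s&\kappa\\-\kappa&s\end{pmatrix}\right].$$

**The system $\Sigma_{11}$.** On vertical lines, $G_{11}=e^{-3s}+o(1)$, so $G_{11}$ does not roll off. On the positive real axis, $G_{11}\sim-\kappa^2e^{-s}/(4s^2)$, so (b) fails. By Theorem A, $V^*$ is not closed and there are zeros with arbitrarily large real parts. This proves part 1, for arbitrarily small $\kappa$.

The systems $\Sigma_{21}$ and $\Sigma_{12}$ have the same transfer function after the sign of one output is changed. We show that they behave differently.

**The zero dynamics of $\Sigma_{21}$ are well-posed.** For zero input and $t>1$, the output is $y^x(t)=-\kappa\int_0^1z_1(\zeta,t-1+\zeta)\,d\zeta$. The first equation then gives

$$2(y^x)'(t)=\kappa z_1(1,t)-\kappa^2\int_0^1z_2(\zeta,t-1+\zeta)\,d\zeta.$$

By Lemma 1, $\|(y^x)'(\cdot+1)\|_{L^2_\omega}\le C\|x\|$.

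Write $G_{21}=s^{-1}e^{-s}\hat h(s)$. Then $\hat h\to-\kappa/2$ uniformly as $\operatorname{Re}s\to+\infty$. So convolution by $h$ has a bounded causal inverse on $L^2_\omega$ for large $\omega$.

A nulling input satisfies $h*u=-(y^x)'(\cdot+1)$, and hence $\|u\|_{L^2_\omega}\le C\|x\|$. Thus $V^*$ is closed, and Lemma 4 gives well-posedness.

**The zero dynamics of $\Sigma_{12}$ are not well-posed.** For $k\ge1$, put $s_k=i\sqrt{\pi^2k^2-\kappa^2}$. There is a nulled trajectory

$$z^{(k)}=e^{s_k(t-2\zeta)}\Big(\frac{\kappa}{\pi k}\sin\pi k\zeta,\ \cos\pi k\zeta+\frac{s_k}{\pi k}\sin\pi k\zeta\Big).$$

It equals $(0,e^{i\pi k(t-\zeta)})+O(1/k)$, uniformly for $0\le t,\zeta\le1$.

Let $f(t)=\sum_lc_le^{i\pi lt}$ be a trigonometric polynomial. Well-posedness would give $\|z(1)\|\le C\|z(0)\|$ for $z=\sum_lc_lz^{(k+l)}$. Letting $k\to\infty$, we obtain

$$\|f\|_{L^2(0,1)}\le C\|f\|_{L^2(-1,0)}.$$

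This is impossible, because these polynomials are dense in $L^2(-1,1)$. ∎

### The rank assumption in Theorem B

Take two uncoupled strings with travel times $1$ and $\sqrt2$, and set

$$a_1=b_1,\qquad a_2=b_2+u,\qquad y=(a_2-b_2,\ a_1-a_2).$$

The condition $y=0$ forces $a_1=a_2$ to have both periods $1$ and $\sqrt2$, so this function is constant. Thus $V^*$ is one-dimensional, and the zero dynamics cannot be similar to a system (1).
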